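\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{\bf On a short proof of the parabolic logarithmic\\ Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small Ibrahim and Monneau \cite{IM} controlled the supremum of a
function by its parabolic $BMO$ norm times the logarithm of a parabolic
Sobolev norm, both on the whole space and on a box. We derive their two
inequalities from one formula, the derivative of a one-sided mollification
with respect to its scale. Subtracting a constant in this formula produces
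the $BMO$ norm, and integrating by parts produces the Sobolev norm. The proof
needs no Fourier transform, no embedding theorem, no chain of cubes and no
Sobolev or $BMO$ extension.}

\medskip
\noindent{\small{\bf AMS subject classifications:} 46E35, 42B35, 26D10.}\\
\noindent{\small{\bf Key words:} Kozono-Taniuchi inequality, parabolic $BMO$
spaces, anisotropic Sobolev spaces, integral representations.}

\section{Introduction and main results}\label{sec1}

A function of bounded mean oscillation need not be bounded, but a logarithm
of a stronger norm makes up the difference. This is the content of the
inequality of Kozono and Taniuchi \cite{KT}: for $1<q<\infty$ and $sq>n$,
$$
\|f\|_{L^{\infty}(\R^{n})}\leq C\left(1+\|f\|_{BMO(\R^{n})}
\left(1+\log^{+}\|f\|_{W^{s}_{q}(\R^{n})}\right)\right),
$$
where $\log^{+}x=\log\max(1,x)$. With a view to long-time existence for
singular parabolic systems, Ibrahim and Monneau \cite[Theorems 1.1 and
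1.2]{IM} obtained two counterparts in which one time derivative counts as two
space derivatives. Our purpose is to give both a short and complete proof.
Throughout, $m,n\geq 1$ are integers. The spaces involved are those of
Definitions \ref{def_bmo} and \ref{def_sob} below.

\begin{theorem}{\bf (The Ibrahim-Monneau inequality on $\R^{n+1}$)}\label{th1}\\
If $m>\frac{n+2}{4}$, then every $u\in W_{2}^{2m,m}(\R^{n+1})$ satisfies,
with $C=C(m,n)$:
\begin{equation}\label{main1}
\|u\|_{L^{\infty}(\R^{n+1})}\leq C\left(1+\|u\|_{BMO_{p}(\R^{n+1})}
\left(1+\log^{+}\|u\|_{W_{2}^{2m,m}(\R^{n+1})}\right)\right).
\end{equation}
\end{theorem}
The second statement is set on the box $\Omega_{T}=(0,1)^{n}\times(0,T)$,
$T>0$, and uses the norm
$\|\cdot\|_{\overline{BMO}_{p}}=\|\cdot\|_{BMO_{p}}+\|\cdot\|_{L^{1}}$.

\begin{theorem}{\bf (The Ibrahim-Monneau inequality on a bounded domain)}\label{th2}\\
If $m>\frac{n+2}{4}$, then every $u\in W_{2}^{2m,m}(\Omega_{T})$ satisfies,
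with $C=C(m,n,T)$:
\begin{equation}\label{main2}
\|u\|_{L^{\infty}(\Omega_{T})}\leq C\left(1+\|u\|_{\overline{BMO}_{p}(\Omega_{T})}
\left(1+\log^{+}\|u\|_{W_{2}^{2m,m}(\Omega_{T})}\right)\right).
\end{equation}
\end{theorem}
The two theorems come from two choices of a radius in the same pointwise
estimate, Lemma \ref{basic}. None of the works cited below is used in the
proofs.

\subsection{Brief review of earlier proofs}

Inequalities of this kind, and the device of cutting at a scale chosen in
terms of the stronger norm, go back to Brezis-Gallou\"et \cite{BG} and
Brezis-Wainger \cite{BW}; see Engler \cite{Eng} for domains with the cone
property. The proof of Theorem \ref{th1} in \cite{IM} follows Ogawa
\cite{Og}. It combines a Littlewood-Paley decomposition, Lizorkin-Triebel
norms and embeddings of anisotropic Besov spaces. Theorem \ref{th2} is then
deduced by extending $u$, cutting it off, and estimating the $BMO_{p}$ norm
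of the result cube by cube. The later papers \cite{Ib1,Ib2} on parabolic
variants keep this scheme.

The simplest earlier argument that we know is isotropic. Dao and Nguyen
\cite[Theorem 1.1]{DN} telescope the means of $f$ along a dyadic chain of
balls, and use H\"older continuity to pass from the smallest ball to its
center. Kukavica, O\.za\'nski and Xu \cite[Section 3]{KOX} do the same on a
strip, with Morrey's inequality. This argument is short and adapts to
parabolic cubes, but it starts from a H\"older estimate. To reach Theorems
\ref{th1} and \ref{th2} it must be preceded by a proof that $W_{2}^{2m,m}$
embeds in a parabolic H\"older space. On $\R^{n+1}$ the Fourier transform
gives this. On $\Omega_{T}$ one also builds a higher order extension
operator, or else establishes an integral representation and estimates the
increments of its kernels.

Here the embedding and the chain are both replaced by identity
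(\ref{identity}). Differentiating an anisotropic average in its scale, with a
kernel chosen so that only pure derivatives of top order appear, is Il'in's
method of integral representation \cite{Il}, \cite[Section 7]{BIN}, and Lemma
\ref{kernel} is a quick construction of a kernel of his type. Testing a $BMO$
function against a kernel of mean zero is also standard; see for instance
\cite[Lemma 2.11]{IM}. Our contribution is the observation that the second
device applies directly to the integrand of the first. The logarithmic
inequality then costs just one estimate, (\ref{bound_bmo}), more than the
plain embedding in $L^{\infty}$, and the box is no harder than the whole
space.

\subsection{Organization of the paper}

Section \ref{sec2} contains the kernel, the pointwise estimate on an
arbitrary open set, and the proof of Theorem \ref{th1}. Section \ref{sec3}
contains the proof of Theorem \ref{th2} and two remarks.

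\section{The inequality on $\R^{n+1}$}\label{sec2}

\subsection{Preliminaries and the kernel}

We write $z=(x,t)\in\R^{n}\times\R$ and $\partial_{n+1}=\partial_{t}$. The
weights of the coordinates are $a=(1,\dots,1,2)$, and we set
$$
r^{a}z=(rx,r^{2}t),\qquad d=\sum_{i}a_{i}=n+2,\qquad
\ell_{i}=\frac{2m}{a_{i}},\qquad \gamma=2m-\frac{d}{2}.
$$
Thus $\ell_{i}=2m$ in space and $\ell_{n+1}=m$ in time, and the hypothesis
$m>\frac{n+2}{4}$ means $\gamma>0$. A \emph{parabolic cube} is a translate of
$(-r,r)^{n}\times(-r^{2},r^{2})$ for some $r>0$. Described from a corner, it
is a set
$$
z+r^{a}U,\qquad\mbox{where}\quad U=(0,2)^{n+1}.
$$
For fixed $z$ these cubes increase with $r$. Below, $\cO$ is an open subset
of $\R^{n+1}$.

\begin{definition}{\bf (Parabolic $BMO$ norm)}\label{def_bmo}\\
With $u_{Q}$ the mean of $u$ on $Q$, and $Q$ ranging over parabolic cubes,
$$\|u\|_{BMO_{p}(\cO)}=\sup_{Q\subset\cO}\frac{1}{|Q|}\int_{Q}|u-u_{Q}|.$$
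\end{definition}

\begin{definition}{\bf (Parabolic Sobolev norm)}\label{def_sob}\\
The space $W_{2}^{2m,m}(\cO)$ consists of the functions whose weak
derivatives $\partial_{t}^{j}\partial_{x}^{\alpha}u$, $2j+|\alpha|\leq 2m$,
all lie in $L^{2}(\cO)$. Its norm is the sum of their $L^{2}(\cO)$ norms.
\end{definition}

\begin{lemma}{\bf (A one-sided kernel)}\label{kernel}\\
There are $K,G_{1},\dots,G_{n+1}\in C_{0}^{\infty}(U)$, depending only on $m$
and $n$, such that $\int K=1$ and
\begin{equation}\label{defL}
L:=\sum_{i=1}^{n+1}a_{i}\,\partial_{i}(w_{i}K)
=\sum_{i=1}^{n+1}\partial_{i}^{\ell_{i}}G_{i}.
\end{equation}
\end{lemma}
{\bf Proof.} Take $g\in C_{0}^{\infty}(0,2)$ with
$(2m-1)!\int g(s)s^{-2m}\,ds=1$, and put
$$
k(s)=\frac{g^{(2m-1)}(s)}{s},\qquad K(w)=k(w_{1})\cdots k(w_{n+1}).
$$
Integrating by parts $2m-1$ times gives $\int k=1$. Since $(sk)'=g^{(2m)}$,
equality (\ref{defL}) holds with
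$G_{i}(w)=a_{i}\,g^{(2m-\ell_{i})}(w_{i})\prod_{j\neq i}k(w_{j})$.
\hfill$\blacksquare$

\subsection{Basic pointwise estimate}

For $u\in L^{2}(\cO)$ and $r>0$, consider the average
\begin{equation}\label{average}
A_{r}u(z)=\int_{U}K(w)\,u(z+r^{a}w)\,dw
=\int_{\R^{n+1}}r^{-d}K(r^{-a}y)\,u(z+y)\,dy.
\end{equation}
We read $u$ as zero outside $\cO$, only so that (\ref{average}) is defined
for every $z$. From now on $C$ denotes constants depending only on $m$ and
$n$, and we abbreviate
$$
B=\|u\|_{BMO_{p}(\cO)},\qquad M=\max\left(1,\|u\|_{W_{2}^{2m,m}(\cO)}\right),
$$
so that $\log M=\log^{+}\|u\|_{W_{2}^{2m,m}(\cO)}$. We may assume $B<\infty$,
since otherwise the theorems are trivial.

\begin{lemma}{\bf (Distance from a function to its average)}\label{basic}\\
Let $u\in W_{2}^{2m,m}(\cO)$ with $m>\frac{n+2}{4}$, and let $R>0$. For
almost every $z\in\cO$ such that $z+R^{a}U\subset\cO$, we have:
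\begin{equation}\label{basic_eq}
|u(z)-A_{R}u(z)|\leq C\left(1+B\left(\log^{+}R+\log M\right)\right).
\end{equation}
\end{lemma}
{\bf Proof.} We estimate $\partial_{r}A_{r}u(z)$ and integrate from $0$ to
$R$.

\medskip
\noindent{\bf Step 1.} (Derivative in the scale).

\medskip
\noindent The chain rule gives
$r\partial_{r}\left[r^{-d}K(r^{-a}y)\right]=-r^{-d}L(r^{-a}y)$, because
$L=d\,K+\sum_{i}a_{i}w_{i}\partial_{i}K$. Differentiating the smooth,
compactly supported kernel in the last integral of (\ref{average}), we get
\begin{equation}\label{identity}
r\,\partial_{r}A_{r}u(z)=-\int_{U}L(w)\,u(z+r^{a}w)\,dw.
\end{equation}

\noindent{\bf Step 2.} (Two bounds for the same integral).

\medskip
\noindent Let $0<r\leq R$, so that the cube $Q=z+r^{a}U$ lies in $\cO$. By
(\ref{defL}) we have $\int L=0$. Hence $u$ may be replaced by $u-u_{Q}$ in
the integral, and
\begin{equation}\label{bound_bmo}
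|r\,\partial_{r}A_{r}u(z)|\leq
\|L\|_{L^{\infty}}\frac{|U|}{|Q|}\int_{Q}|u-u_{Q}|\leq CB.
\end{equation}
Alternatively, insert $L=\sum_{i}\partial_{i}^{\ell_{i}}G_{i}$ and move the
derivatives onto $u$, by the definition of weak derivatives. Each term gains
the factor $r^{a_{i}\ell_{i}}=r^{2m}$, and the Cauchy-Schwarz inequality
yields
\begin{equation}\label{bound_sob}
|r\,\partial_{r}A_{r}u(z)|\leq r^{2m}\sum_{i}
\left|\int_{U}G_{i}(w)\,(\partial_{i}^{\ell_{i}}u)(z+r^{a}w)\,dw\right|
\leq Cr^{2m-d/2}\sum_{i}\|\partial_{i}^{\ell_{i}}u\|_{L^{2}(Q)}
\leq Cr^{\gamma}M.
\end{equation}

\noindent{\bf Step 3.} (Conclusion).

\medskip
\noindent Since $\int K=1$ and translations are continuous in
$L^{2}(\R^{n+1})$, we have $A_{r}u\to u$ in $L^{2}$ as $r\to 0$, hence almost
everywhere along some sequence of radii. Let $z$ be a point of convergence.
Using (\ref{bound_sob}) below the scale $\rho=\min(R,M^{-1/\gamma})$ and
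(\ref{bound_bmo}) above it, we obtain
$$
|u(z)-A_{R}u(z)|\leq\int_{0}^{R}|\partial_{r}A_{r}u(z)|\,dr
\leq C\left(\frac{\rho^{\gamma}M}{\gamma}+B\log\frac{R}{\rho}\right).
$$
As $\rho^{\gamma}M\leq 1$ and $\log(R/\rho)\leq\log^{+}R+\gamma^{-1}\log M$,
this is (\ref{basic_eq}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th1}}

Take $\cO=\R^{n+1}$ and $R=M$. The Cauchy-Schwarz inequality in
(\ref{average}) gives
$$
|A_{R}u(z)|\leq\|K\|_{L^{2}}\,R^{-d/2}\|u\|_{L^{2}}\leq CM^{1-d/2}\leq C.
$$
Lemma \ref{basic} therefore shows that
$\|u\|_{L^{\infty}(\R^{n+1})}\leq C(1+B\log M)$, which implies
(\ref{main1}). \hfill$\blacksquare$

\section{The inequality on a bounded domain}\label{sec3}

\subsection{Proof of Theorem \ref{th2}}

Take $\cO=\Omega_{T}$ and $R=\min(1/4,\sqrt{T}/2)$. For $z$ in the corner box
$E=(0,1/2)^{n}\times(0,T/2)$ we have $z+R^{a}U\subset\Omega_{T}$, and
(\ref{average}) gives
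$|A_{R}u(z)|\leq\|K\|_{L^{\infty}}R^{-d}\|u\|_{L^{1}(\Omega_{T})}$. By Lemma
\ref{basic},
\begin{equation}\label{box}
|u(z)|\leq C\left(1+B\log M+R^{-d}\|u\|_{L^{1}(\Omega_{T})}\right)
\end{equation}
for almost every $z\in E$. The symmetries $x_{i}\mapsto 1-x_{i}$ and
$t\mapsto T-t$ of $\Omega_{T}$ preserve the three norms on the right, and the
images of $E$ under their compositions cover $\Omega_{T}$ up to a null set.
So (\ref{box}) holds almost everywhere in $\Omega_{T}$, which implies
(\ref{main2}). \hfill$\blacksquare$

\subsection{By-products of the proof}

\begin{rem}
Estimate (\ref{box}) is a little more precise than (\ref{main2}). The $L^{1}$
norm is not multiplied by the logarithm, and $T$ enters only through the
explicit factor $R^{-d}$. Also, using (\ref{bound_sob}) on all of $(0,R)$ in
Step 3 shows that $u$ is bounded in both theorems, so that $B$ is in fact
always finite.
\end{rem}

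\begin{rem}
Mixed derivatives of $u$ were never used, and the exponent $2$ plays no
special role. Let $1\leq q<\infty$ with $2mq>n+2$. Replace the Cauchy-Schwarz
inequality by H\"older's, set $\gamma=2m-d/q$, and take $R=M^{q}$ in the
proof of Theorem \ref{th1}. The same lines then prove (\ref{main1}) and
(\ref{main2}) with
$$
\|u\|_{L^{q}}+\|\partial_{t}^{m}u\|_{L^{q}}
+\sum_{i=1}^{n}\|\partial_{x_{i}}^{2m}u\|_{L^{q}}
$$
in place of $\|u\|_{W_{2}^{2m,m}}$, for every $u$ for which this quantity is
finite, with constants that depend also on $q$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BIN}
{\sc O.~V. Besov, V.~P. Il'in, and S.~M. Nikol'skii}, {\em Integral
representations of functions and imbedding theorems, Vol.~I}, V.~H. Winston
\& Sons, Washington, D.C., 1978.

\bibitem{BG}
{\sc H.~Brezis and T.~Gallou\"et}, {\em Nonlinear Schr\"odinger evolution
equations}, Nonlinear Anal., 4 (1980), pp.~677--681.

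\bibitem{BW}
{\sc H.~Brezis and S.~Wainger}, {\em A note on limiting cases of Sobolev
embeddings and convolution inequalities}, Comm. Partial Differential
Equations, 5 (1980), pp.~773--789.

\bibitem{DN}
{\sc N.-A. Dao and Q.-H. Nguyen}, {\em Br\'ezis-Gallouet-Wainger-type
inequality with critical fractional Sobolev space and BMO}, C. R. Math. Acad.
Sci. Paris, 356 (2018), pp.~747--756.

\bibitem{Eng}
{\sc H.~Engler}, {\em An alternative proof of the Brezis-Wainger inequality},
Comm. Partial Differential Equations, 14 (1989), pp.~541--544.

\bibitem{Ib1}
{\sc H.~Ibrahim}, {\em A critical parabolic Sobolev embedding via
Littlewood-Paley decomposition}, arXiv:0908.1866 (2009).

\bibitem{Ib2}
{\sc H.~Ibrahim}, {\em A remark on a generalization of a logarithmic Sobolev
inequality to the H\"older class}, arXiv:0908.3245 (2009).

\bibitem{IM}
{\sc H.~Ibrahim and R.~Monneau}, {\em On a parabolic logarithmic Sobolev
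inequality}, J. Funct. Anal., 257 (2009), pp.~903--930; arXiv:0903.1436.

\bibitem{Il}
{\sc V.~P. Il'in}, {\em Integral representations of differentiable functions
and their applications to questions of extension of functions of the
$W_{p}^{(l)}(G)$-classes}, Siberian Math. J., 8 (1967), pp.~421--432.

\bibitem{KT}
{\sc H.~Kozono and Y.~Taniuchi}, {\em Limiting case of the Sobolev inequality
in BMO, with application to the Euler equations}, Comm. Math. Phys., 214
(2000), pp.~191--200.

\bibitem{KOX}
{\sc I.~Kukavica, W.~O\.za\'nski, and Q.~Xu}, {\em Gevrey instability in the
inviscid inflow-outflow problem}, arXiv:2607.04604 (2026).

\bibitem{Og}
{\sc T.~Ogawa}, {\em Sharp Sobolev inequality of logarithmic type and the
limiting regularity condition to the harmonic heat flow}, SIAM J. Math.
Anal., 34 (2003), pp.~1318--1330.

\end{thebibliography}
\end{document}
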